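\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\qs}{q_{\mathrm S}}
\newcommand{\qj}{q_{\mathrm{JL}}}
\newcommand{\ps}{p_{\mathrm S}}
\newcommand{\pj}{p_{\mathrm{JL}}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{The sharp range for boundedness and type I blow-up\\ of radial solutions of non-scale-invariant heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative radial solutions of $\partial_tu=\Delta u+f(u)$ in a ball. Fujishima and Kan proved, for a range of supercritical growth exponents, that global solutions are bounded and that blow-up is of type I if the maximum stays at the center. We remove the condition on the maximum, allow the growth exponent to oscillate, and determine exactly the dimensions and exponents for which these two conclusions hold together. The Sobolev exponent is a true exception. For $f(u)=u^{(N+2)/(N-2)}[\log(e+u)]^\ell$, positive radial solutions with type II blow-up exist if and only if $\ell>0$. For $f(u)=\exp(u^\mu)$, $\mu\ge1$, they exist in some disk if and only if $\mu>2$.
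\end{abstract}

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu=\Delta u+f(u),&x\in\Omega,\ t>0,\\
u=k,&x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0,&x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$, $N\ge1$, $k\ge0$ is a constant and $0\le u_0\in L^\infty(\Omega)$. We always suppose that $f\in C^1([0,\infty))$, that $f'$ is locally H\"older continuous, and that
\[
f(u)>0,\qquad F(u):=\int_u^\infty\frac{d\eta}{f(\eta)}<\infty\qquad\text{for }u>0.
\]
Let $T\in(0,\infty]$ be the maximal existence time of the solution $u$.

Two basic questions concern the size of $u$. If $T=\infty$, is $u$ bounded? If $T<\infty$, is the blow-up of type I, that is, does $F(\|u(\cdot,t)\|_\infty)/(T-t)$ stay away from zero as it does for the equation $u'=f(u)$? Blow-up which is not of type I is of type II. In either case a positive answer is equivalent to
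\begin{equation}\label{est}
\inf_{0<t<T}\frac{F(\|u(\cdot,t)\|_\infty)}{\min\{1,T-t\}}>0.
\end{equation}

\subsection{Known results and motivation}
Put
\[
\qs:=\frac{N+2}{4},\qquad \qj:=\frac{N-2\sqrt{N-1}}{4}\qquad\text{for every }N\ge1.
\]
When they exceed $1$, these are the H\"older conjugates of the Sobolev exponent $\ps=(N+2)/(N-2)$ and the Joseph--Lundgren exponent $\pj$; otherwise we set $\ps=\infty$, resp.\ $\pj=\infty$. We do not truncate $\qs$ and $\qj$ at $1$. Thus $\qj<1$ exactly when $N\le9$.

For $f(u)=u^p$ with $\ps\le p<\pj$, Matano and Merle \cite{MM} excluded type II blow-up of nonnegative radial solutions. Supercritical terms asymptotic to a power or to $e^u$ were studied in \cite{CFG,FP}. Fujishima and Kan \cite{FK} went beyond these model cases under the following assumptions.
\begin{itemize}
\item[(A1)] $\Omega=B_R=\{|x|<R\}$ and $u_0$ is radially symmetric.
\item[(A2)] There is $f_0\in C^1([0,\infty))$, positive on $(0,\infty)$, such that $F_0(u):=\int_u^\infty d\eta/f_0(\eta)$ is finite for $u>0$, and $f/f_0\to1$, $f_0'F_0\to q\in[1,\infty)$ as $u\to\infty$.
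\end{itemize}
Here $q=p/(p-1)$ for $u^p$, and $q=1$ for $e^u$ and its iterates. For $N\ge3$ and $\qj<q<\qs$, they proved that global solutions are bounded, and that blow-up is of type I provided that
\begin{equation}\label{center}
\|u(\cdot,t)\|_\infty=u(0,t)\quad\text{for $t$ close to }T.
\end{equation}
They point out that \eqref{center} is unnecessary for $u^p$. The difficulty in removing it in general is most serious for $q=1$. A maximum away from the center leads, after rescaling, to $w_\tau=w_{yy}+e^w$. This equation has steady states, so no Liouville theorem is available.

In the subcritical range, type I estimates without symmetry are given in \cite{So,QS1}. For $e^u$ in dimensions $N\le2$, large solutions are known to become monotone in time in the symmetric setting \cite{GP,GL}, and time monotonicity is a classical sufficient condition for type I blow-up \cite{FM}. The recent descriptions of blow-up profiles for general $f$ in \cite{Ch,FII}, which include $q=\qs$, take type I blow-up as a hypothesis or deduce it from time monotonicity or subcriticality. Without radial symmetry, type II blow-up does occur for powers between $\ps$ and $\pj$ \cite{DMW,DMWZ,QS2}.

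Our aim is to decide for which $N$ and $q$ the estimate \eqref{est} holds for \emph{all} radial solutions.

\subsection{Main results}
We shall not need the limit in (A2) to exist. Write $H(u):=\int_0^uf$ and $H_0(u):=\int_0^uf_0$, and consider the following condition.
\begin{itemize}
\item[(B)] There is $f_0\in C^1([0,\infty))$, positive on $(0,\infty)$, such that $f/f_0\to1$ as $u\to\infty$ and $\gamma:=f_0'H_0/f_0^2$ satisfies
\[
\frac12<\underline\gamma:=\liminf_{u\to\infty}\gamma(u)\le\overline\gamma:=\limsup_{u\to\infty}\gamma(u)<\infty.
\]
\end{itemize}
We define the lower and upper exponents
\[
q_-:=\frac{\overline\gamma}{2\overline\gamma-1}\le q_+:=\frac{\underline\gamma}{2\underline\gamma-1}.
\]
Condition (A2) implies (B) with $q_-=q_+=q$. Indeed, $(f_0^2F_0)'=(2f_0'F_0-1)f_0$, so L'Hospital's rule gives $f^2F/H\to2q-1$ and $\gamma\to q/(2q-1)$.

\begin{theorem}\label{T1}
Assume \textup{(A1)}, \textup{(B)} and one of the following:
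\[
\textup{(a)}\ N=1;\qquad\textup{(b)}\ N\ge2,\ q_->\qs;\qquad\textup{(c)}\ N\ge3,\ \qj<q_-\le q_+<\qs.
\]
Then every solution of \eqref{P} satisfies \eqref{est}.
\end{theorem}

Case (c) contains both theorems of \cite{FK}, without \eqref{center}. It also covers terms such as $e^u(1+\eps\sin u)$ for $3\le N\le9$ and small $\eps>0$. This term violates (A2), because $f^2F/H$ has no limit. Case (b) is included for completeness; it overlaps with \cite{So,QS1}.

At $q=\qs$ the answer depends on finer properties of $f$.

\begin{theorem}\label{T2}
Assume \textup{(A1)}, \textup{(A2)} with $q=\qs$, and one of the following:
\begin{itemize}
\item[\textup{(i)}] $N\ge3$ and $NH(u)-\frac{N-2}2uf(u)$ is bounded below on $[0,\infty)$;
\item[\textup{(ii)}] $N=2$, and either $\displaystyle\limsup_{u\to\infty}\frac{uf(u)}{H(u)\log H(u)}<2$ or $f(u)=\exp(u^2)$.
\end{itemize}
Then every blow-up is of type I. If $k>0$ or $f(0)>0$, then every global solution is bounded.
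\end{theorem}

The bound in (i) holds if $f(u)/u^{\ps}$ is nonincreasing for large $u$.

\begin{theorem}\label{T3}
Let $\Omega=B_R$, $k=0$, and assume one of the following:
\begin{itemize}
\item[\textup{(i)}] $N\ge3$ and $f(u)=u^{\ps}L(u)$, where $L\in C^2([0,\infty))$, $L>0$, $L'>0$, and, as $u\to\infty$, $uL'/L\to0$ and $u^{1+\delta}L'\to\infty$ for every $\delta>0$;
\item[\textup{(ii)}] $N=2$, $f(u)=\exp(u^\mu)$ with $\mu>2$, and $R$ is small, depending on $\mu$.
\end{itemize}
Let $\varphi\in C^1(\overline{B_R})\setminus\{0\}$ be radial, nonincreasing in $|x|$ and zero on $\partial B_R$. Then there is $\kappa^*>0$ such that the solution with $u_0=\kappa^*\varphi$ blows up in finite time, and the blow-up is of type II.
\end{theorem}

In both cases (A2) holds with $f_0=f$ and $q=\qs$. One may take $L(u)=2-1/\log(e+u)$. So the theorem of \cite{MM} at $p=\ps$ does not extend even to terms for which $f(u)/u^{\ps}$ has a finite positive limit.

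\begin{corollary}\label{C}
\textup{(i)} Let $N\ge1$ and $q\ge1$. The estimate \eqref{est} holds for all $k$, all $\Omega,u_0$ satisfying \textup{(A1)} and all $f$ satisfying \textup{(A2)} with exponent $q$ if and only if
\[
q>\qj\quad\text{and}\quad q\ne\qs.
\]
\textup{(ii)} For $f(u)=u^p[\log(e+u)]^\ell$ with $1<p<\pj$ and $\ell\in\R$, a radial solution with type II blow-up exists in some ball if and only if $p=\ps$ and $\ell>0$.

\noindent\textup{(iii)} For $f(u)=\exp(u^\mu)$ with $\mu\ge1$ and $N\le9$, such a solution exists in some ball if and only if $N=2$ and $\mu>2$.
\end{corollary}

\begin{remark}\rm
For $q\le\qj$, the counterexample in (i) is a known global unbounded solution; we prove nothing new about type II blow-up in that range. Theorems \ref{T2} and \ref{T3} do not exhaust all $f$ with $q=\qs$.
\end{remark}

We outline the proofs. If \eqref{est} fails, the maximum of $u$ stays near some high level for a time much longer than the natural one. Each time the maximum reaches a new level, the gradient estimate of \cite{Sp,FM} places a one-dimensional steady state below $u$. This profile remains below $u$ if its crest is moved by mean curvature, a device familiar from the Allen--Cahn equation \cite{ESS}. If no crest reaches the center, every level leaves behind its own hump, and $u_r$ acquires too many zeros. If a crest reaches the center, we obtain a radial steady state of a limit equation and count intersections, as in \cite{MM,CFG,FP,FK}. Instead of a singular steady state, we use a bound for the intersection number that is uniform over all regular ones. Their oscillation follows from the test function of Cabr\'e and Capella \cite{CC}. For Theorem \ref{T2} we compare with steep steady states, in the spirit of \cite{GP,GL}.

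The solution in Theorem \ref{T3} lies on the threshold between global existence and blow-up. Threshold solutions are known to produce type II blow-up for large powers (see \cite{MM2}). For $u^{\ps}$ they are global \cite{GV}, and the main point is that a very weak supercritical perturbation forces them to blow up. Related elliptic results are in \cite{FZ,Ku}.

Section \ref{s2} reduces Theorems \ref{T1} and \ref{T2} to two propositions. Section \ref{s3} studies steady states, and Section \ref{s4} collects known facts. The key proposition is proved in Section \ref{s5}, and Theorem \ref{T3} in Section \ref{s6}.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{s2}
From now on (A1) and (B) are assumed, and we write $u=u(r,t)$ with $r=|x|$. The scales of amplitude and length at the level $u$ are
\[
\sigma(u):=\frac{H_0(u)}{f_0(u)},\qquad\lambda(u):=\frac{H_0(u)^{1/2}}{f_0(u)}.
\]
Fix $u_1>0$ and $\gamma_2>\gamma_1>1/2$ such that $\gamma_1\le\gamma\le\gamma_2$ on $[u_1,\infty)$. Differentiation gives
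\begin{equation}\label{id}
\frac{d\log f_0}{d\log H_0}=\gamma,\quad
\frac{d\log\lambda^2}{d\log H_0}=1-2\gamma,\quad
f_0'=\frac{\gamma}{\lambda^2},\quad
\sigma'=1-\gamma,\quad
(\lambda^2)'=\frac{1-2\gamma}{f_0}.
\end{equation}
Hence on $[u_1,\infty)$ the functions $f_0$ and $H_0$ increase to $\infty$, $\lambda$ decreases to $0$, and
\begin{equation}\label{lF}
\lambda(u)^2=\int_u^\infty\frac{2\gamma-1}{f_0}\,d\eta\asymp F(u).
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants.

Extend $f$ by $f(0)$ on $(-\infty,0)$. For $\beta>0$, let $U_\beta$ be the decreasing solution of
\[
U''+\frac{N-1}rU'+f(U)=0\quad(r>0),\qquad U(0)=\beta,\quad U'(0)=0.
\]
If $u$ is unbounded and $m$ is large, let $t(m)$ be the first time at which $\|u(\cdot,t)\|_\infty=m$. Then $t(m)\uparrow T$ as $m\to\infty$.

\begin{proposition}\label{key}
Let $u$ be unbounded. Assume \textup{(a)}, \textup{(b)}, \textup{(c)} or
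\begin{itemize}
\item[\textup{(d)}] $N\ge2$, $q_->\qj$, $\inf_{B_{R/2}\times[t_0,T)}u>0$ for some $t_0<T$, and
\begin{equation}\label{col}
\limsup_{\beta\to\infty}U_\beta(r)\le0\quad\text{for every }r>0.
\end{equation}
\end{itemize}
Then there is $C$ such that $t(M)-t(m)\le C\lambda(M)^2$ whenever $m$ is large and $H_0(M)=2H_0(m)$.
\end{proposition}

\begin{proposition}\label{crit}
Under the assumptions of Theorem \ref{T2}, \eqref{col} holds.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $u$ is unbounded. For large $m$, define $m_j$ by $H_0(m_j)=2^jH_0(m)$. By \eqref{id}, $\lambda(m_j)^2\le2^{-(2\gamma_1-1)j}\lambda(m)^2$. Proposition \ref{key} and \eqref{lF} give
\[
T-t(m)=\sum_{j\ge1}\bigl(t(m_j)-t(m_{j-1})\bigr)\le CF(m).
\]
In particular, $T<\infty$. If $m=\|u(\cdot,t)\|_\infty$ is large, then $t\ge t(m)$, and so $T-t\le CF(m)$. At all other times $F(\|u(\cdot,t)\|_\infty)$ is bounded away from zero.
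\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By the preceding proof and Proposition \ref{crit}, it suffices to check the lower bound for $u$ in (d). If $T<\infty$, compare $u$ with a positive solution of the heat equation with zero boundary values. If $k>0$, compare it with a small constant. If $f(0)>0$, then $\inf f>0$, and we compare it with $\eps(R^2-r^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}, assuming Theorem \ref{T3}]
Everything follows from the three theorems, except the failure of \eqref{est} for $q\le\qj$. We recall the standard example. Take $f(u)=u^{q/(q-1)}$ if $q>1$ and $f(u)=e^u$ if $q=1$. Then $U^*(r)=F^{-1}(r^2/(2N-4q))$ is a singular steady state, and every regular radial steady state lies strictly below it \cite{JL,Wa,Te}. Choose $R$ with $k:=U^*(R)>0$, and let $u_0\equiv k$. For convex nondecreasing nonlinearities, nonnegative bounded data below a weak steady state give a global solution \cite[Theorem 2]{BCMR}. Applied to $u-k$, this shows that $T=\infty$. The solution increases in time. If it were bounded, it would converge to a regular steady state equal to $U^*$ at $r=R$, which is impossible.
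\end{proof}

\section{Steady states}\label{s3}
\subsection{Limit equations}
Given $M_i\to\infty$, write $\sigma_i=\sigma(M_i)$, $\lambda_i=\lambda(M_i)$ and
\[
g_i(w):=\frac{f(M_i+\sigma_iw)}{f_0(M_i)},\qquad G_i(w):=\frac{H_0((M_i+\sigma_iw)_+)}{H_0(M_i)}\qquad(w\le0).
\]

\begin{lemma}\label{lim}
Along a subsequence, $A:=\lim M_i/\sigma_i\le\infty$ exists, and $g_i\to g$, $G_i\to G$ locally uniformly on $(-\infty,0]$. The function $g$ is Lipschitz and nondecreasing, $G'=g$, and $g(0)=G(0)=1$. There is $a\in[-\infty,0)$ such that $g$ and $G$ vanish precisely for $w\le a$, and
\begin{equation}\label{gam}
\underline\gamma\le\hat\gamma:=\frac{g'G}{g^2}\le\overline\gamma\quad\text{a.e.\ in }(a,0).
\end{equation}
If $\overline\gamma<1$, then $a=-A>-\infty$.
\end{lemma}

\begin{proof}
In the definitions of $g_i$ and $G_i$, replace $f$ by $f_0$, and $M_i+\sigma_iw$ by its maximum with $u_1$. The change tends to zero uniformly. By \eqref{id}, the modified functions are nondecreasing, have Lipschitz constants at most $\gamma_2$ and $1$, and satisfy $G_i^{\gamma_2}\le g_i\le G_i^{\gamma_1}$. Thus a subsequence converges, and the limits have the same zero set. On compact subsets of $(a,0]$ we have $M_i+\sigma_iw\to\infty$. Hence $G'=g$, and the integrated form of the first identity in \eqref{id} gives \eqref{gam}.

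If $\overline\gamma<1$, then $\sigma(u)\ge cu$ for large $u$. So $A<\infty$, and $H_0(\theta M_i)\ge\theta^{1/c}H_0(M_i)$ for fixed $\theta\in(0,1)$ and large $i$. Therefore $G>0$ on $(-A,0]$. Clearly $G=0$ on $(-\infty,-A)$.
\end{proof}

Under (A2), $g=G^{q/(2q-1)}$. Thus $g(w)=e^w$ if $q=1$, and $g(w)=(1+\frac w{p+1})_+^p$ if $q=p/(p-1)$.

For $\alpha\in(a,0]$, let $\Phi_\alpha$ be the radial solution of $\Delta\Phi+g(\Phi)=0$ in $\R^N$ with $\Phi(0)=\alpha$. By compactness and uniqueness for this initial value problem,
\begin{equation}\label{ode}
\frac{U_{\beta_i}(\lambda_i\,\cdot)-M_i}{\sigma_i}\to\Phi_\alpha\ \text{ in }C^1_{\rm loc}([0,\infty))\qquad\text{if }\beta_i\le M_i\text{ and }\frac{\beta_i-M_i}{\sigma_i}\to\alpha.
\end{equation}

\subsection{Intersections of steady states of the limit equation}
We denote by $Z_I[v]$ the number of sign changes of $v$ on an interval $I$.

\begin{lemma}\label{osc}
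Let $N\ge2$ and $\alpha\in(a,0]$.
\begin{itemize}
\item[\textup{(i)}] If $q_->\qs$, then $\Phi_\alpha(r)<a=-A$ for large $r$.
\item[\textup{(ii)}] If $q_->\qj$, then $\Phi_\alpha-\Phi_{\alpha'}$ changes sign for $\alpha'<\alpha$ close to $\alpha$.
\item[\textup{(iii)}] If \textup{(c)} holds, then $Z_{(0,\infty)}[\Phi_\alpha-\Phi_{\alpha'}]\to\infty$ as $\alpha'\uparrow\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\alpha$ and $\psi=-\Phi'>0$. Since $g$ is nondecreasing, $\psi\ge rg(\Phi)/N$. As long as $\Phi>a$, it follows that
\[
\frac d{dr}\frac{G(\Phi)}{g(\Phi)^2}=(2\hat\gamma-1)\frac\psi{g(\Phi)}\ge cr.
\]
By \eqref{gam}, $G/g^2\le G^{1-2\overline\gamma}$. Hence $G(\Phi)\le Cr^{2-4q_-}$ for all $r>0$. The identity
\[
\bigl(r^{2N-2}(\tfrac12\psi^2+G(\Phi))\bigr)'=(2N-2)r^{2N-3}G(\Phi)
\]
then yields, for every $q<\min\{q_-,N/2\}$,
\begin{equation}\label{decay}
\psi^2+G(\Phi)\le Cr^{2-4q}\qquad(r\ge1).
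\end{equation}
We also use the following Pohozaev function, defined while $\Phi>a$:
\begin{equation}\label{poh}
E:=r^N\Bigl(\frac{\psi^2}2+G(\Phi)\Bigr)-Nr^{N-1}\psi\,\frac{G(\Phi)}{g(\Phi)},\qquad
E'=\Bigl(\frac{N+2}2-N\hat\gamma(\Phi)\Bigr)r^{N-1}\psi^2.
\end{equation}
Note that $E(0)=0$, and that $\gamma=(N+2)/(2N)$ corresponds to $q=\qs$.

(i) Here $\overline\gamma<(N+2)/(2N)\le1$, so $a=-A$ is finite. If $N=2$, then $r\psi$ is nondecreasing, and so $\Phi\to-\infty$. Let $N\ge3$ and suppose that $\Phi>a$ everywhere. Then $E$ is strictly increasing. But \eqref{decay} with $q>\qs$ gives $\limsup_{r\to\infty}E\le0$, a contradiction. So $\Phi$ reaches $a$, and then falls below it.

(ii) Put $Q(\xi):=\int_0^\infty(\xi'^2-g'(\Phi)\xi^2)r^{N-1}dr$. Since $\Phi'\neq0$ for $r>0$, the function $g'(\Phi)$ is defined a.e., and $\Delta\psi+g'(\Phi)\psi=(N-1)r^{-2}\psi$. As in \cite{CC}, we obtain
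\begin{equation}\label{Q}
Q(\psi\eta)=\int_0^\infty\psi^2\bigl(r^2\eta'^2-(N-1)\eta^2\bigr)r^{N-3}dr
\end{equation}
for Lipschitz $\eta$ with compact support in $(0,\infty)$. Take $q>\qj$ in \eqref{decay}, so that $N-4q<2\sqrt{N-1}$. Choose $\theta\in(0,\sqrt{N-1})$ with $2\theta>N-4q$, and with $\theta\ge1$ if $N\ge3$. Set $\eta_s:=\min\{r/s,s/r\}^\theta$. Then $r^2\eta_s'^2=\theta^2\eta_s^2$ and $\int_0^\infty\psi^2\eta_s^2r^{N-3}dr<\infty$. Cutting off $\eta_1$ near $0$ and $\infty$ in \eqref{Q}, we find $\xi$ with compact support in $(0,\infty)$ and $Q(\xi)<0$.

The difference $v=\Phi-\Phi_{\alpha'}$ solves $\Delta v+c_{\alpha'}v=0$, where $c_{\alpha'}$ is a difference quotient of $g$. It converges boundedly and a.e.\ to $g'(\Phi)$ as $\alpha'\uparrow\alpha$. So, for $\alpha'$ close to $\alpha$, the quadratic form with potential $c_{\alpha'}$ is negative at $\xi$. By Sturm's theorem, $v$ vanishes in the smallest interval containing the support of $\xi$. Its zeros are simple.

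(iii) By the last argument, it suffices to find, for every $r_1>0$, a function $\xi$ with compact support in $[r_1,\infty)$ and $Q(\xi)<0$. Suppose that there is none for some $r_1$. Use \eqref{Q} with $\eta_s$, $s>2r_1$, multiplied by a fixed cut-off which vanishes on $(0,r_1]$ and equals $1$ on $[2r_1,\infty)$. This gives
\[
(N-1-\theta^2)\int_{2r_1}^s\psi^2(r/s)^{2\theta}r^{N-3}dr\le Cs^{-2\theta}.
\]
Letting $s\to\infty$ and using $\theta\ge1$, we get $\int^\infty\psi^2r^{N-1}dr<\infty$. Hence $\Phi$ has a finite limit $\Phi_\infty$, and $\Phi-\Phi_\infty\le Cr^{1-N/2}$ for large $r$. Since $G(\Phi)\to0$, we have $\Phi_\infty\le a$. In particular $a$ is finite, and $G(w)/g(w)\le w-a$ on $(a,0]$.

Now $E$ is strictly decreasing, because $q_+<\qs$. If $\Phi$ reached $a$ at a finite radius, $E$ would tend to $r^N\psi^2/2>0$ there. So $\Phi>a=\Phi_\infty$, and for large $r$,
\[
0<c\le-E\le Nr^{N-1}\psi\,(\Phi-a)\le Cr^{N/2}\psi.
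\]
This contradicts $\int^\infty\psi^2r^{N-1}dr<\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{crit}}
Suppose that $U:=U_\beta\ge c>0$ on $[0,r_0]$ along a sequence $\beta\to\infty$. Write $\sigma=\sigma(\beta)$ and $\lambda=\lambda(\beta)$. We apply \eqref{ode} with $M_i=\beta_i$ and $\alpha=0$.

(i) Let $p=\ps$. By \eqref{id}, $\sigma/\beta\to1/(p+1)$ and $\lambda=\beta^{-2/(N-2)+o(1)}$. Hence $U(\lambda r)/\beta$ converges in $C^1_{\rm loc}$ to $(1+c_Nr^2)^{-(N-2)/2}$ for some $c_N>0$. Thus $Y:=-rU'/U$ satisfies $Y(K\lambda)\ge\frac78(N-2)$ for a fixed large $K$ and all large $\beta$. The function
\[
E:=r^N\bigl(\tfrac12U'^2+H(U)\bigr)+\tfrac{N-2}2r^{N-1}UU'
\]
satisfies $E'=r^{N-1}(NH(U)-\frac{N-2}2Uf(U))$. So $E\ge-Cr^N$ on $[0,r_0]$. Moreover, $uf(u)-2H(u)$ is bounded below, since $uf/H\to p+1$. Therefore
\[
rY'=\frac{2E}{r^{N-2}U^2}+\frac{r^2(Uf(U)-2H(U))}{U^2}\ge-Cr^2\quad\text{on }(0,r_0].
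\]
It follows that $Y\ge\frac34(N-2)$ on $[K\lambda,r_1]$, with $r_1\in(0,r_0]$ independent of $\beta$. Then $U(r_1)\le\beta(K\lambda/r_1)^{3(N-2)/4}\to0$, a contradiction.

(ii) Now $\Phi_0=-2\log(1+r^2/8)$, and $J:=-rU'$ is nondecreasing. So for each $\eps\in(0,1]$ there is $K$ such that, for large $\beta$,
\begin{equation}\label{flux}
J(r)\ge(4-\eps)\sigma\qquad(r\ge K\lambda).
\end{equation}
By \eqref{id}, $\log(1/\lambda)=(\frac12+o(1))\log H(\beta)$. Thus
\[
U(r_0)\le\beta-(4-\eps)\bigl(\tfrac12+o(1)\bigr)\frac{H(\beta)\log H(\beta)}{f(\beta)}.
\]
Under the first alternative in (ii), this is negative for small $\eps$ and large $\beta$, a contradiction.

Finally let $f=f_0=\exp(u^2)$. Then $\sigma=1/(2\beta)+O(\beta^{-3})$ and $\lambda^2=\sigma e^{-\beta^2}$. Put $s=\beta^3\lambda$. By \eqref{flux} with $\eps=1$, we have $U(s)^2\le\beta^2-9\log\beta+C$, and so $s^2H(U(s))\le C\sigma\beta^{-3}$. For large $\beta$ we have $H/f\ge\sigma$ on $[c,\beta]$. Hence
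\[
\tfrac12J(s)^2+s^2H(U(s))=2\int_0^sH(U)r\,dr\ge2\sigma J(s).
\]
As $J(s)\ge3\sigma$, this gives $J(s)\ge2/\beta-C\beta^{-3}$. Since $\log(r_0/s)=\beta^2/2+O(\log\beta)$, we obtain
\[
U(r_0)\le\beta-J(s)\log(r_0/s)\le C\beta^{-1}\log\beta,
\]
again a contradiction.\qed

\section{Known facts}\label{s4}
\subsection{The number of zeros}
The following result is due to Chen and Pol\'a\v cik \cite{CP}; see also \cite[Section 52.8]{QS}.

\begin{proposition}\label{zero}
Let $v$ be a radial classical solution of $v_t=\Delta v+c(|x|,t)v$ in $\overline{B_\rho}\times(t_1,t_2)$, with $c$ bounded on compact time intervals and $v(\cdot,t)\not\equiv0$ for each $t$. Suppose that $v(\rho,\cdot)$ vanishes identically or nowhere. Then $Z(t):=Z_{[0,\rho]}[v(\cdot,t)]$ is finite and nonincreasing. If $v=v_r=0$ at a point $(r_0,t_0)$ with $r_0\in[0,\rho]$, then $Z(t)>Z(t')$ for $t<t_0<t'$.
\end{proposition}

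\subsection{Gradient estimate}
The next estimate goes back to \cite{Sp,FM}. It must involve the maximum of $u$ over the past, not only at the current time \cite{QS2}. We include the short proof, because $u-k$ may change sign.

\begin{proposition}\label{grad}
Let $0<t_1<t_2<T$, and suppose that $u\le m$ on $[0,R]\times[t_1,t_2]$. If $P:=\frac12u_r^2+H(u)\le H(m)$ at $t=t_1$, then $P\le H(m)$ on $[0,R]\times[t_1,t_2]$.
\end{proposition}

\begin{proof}
Otherwise, for small $\eps>0$, the function $P-\eps(t-t_1)$ has a maximum larger than $H(m)$. At the maximum point we have $t>t_1$ and $u_r\ne0$, so $r>0$. Note that
\[
P_r=u_r(u_{rr}+f(u))=u_ru_t-\frac{N-1}ru_r^2.
\]
This is nonpositive at $r=R$. Hence $P_r=0$, $P_{rr}\le0$ and $P_t\ge\eps$ at the maximum point, even if $r=R$. There $u_{rr}=-f(u)$ and $u_t=(N-1)u_r/r$, and so
\[
P_t-P_{rr}=(f(u)-u_{rr})u_t-\frac{N-1}{r^2}u_r^2+\frac{2(N-1)}ru_ru_{rr}=-\frac{N-1}{r^2}u_r^2\le0.
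\]
This is a contradiction.
\end{proof}

\subsection{Self-similar profiles}
\begin{proposition}\label{ss}
Let $W\in C^2(\R^N)$ solve $\Delta W-\frac12z\cdot\nabla W+\Gamma(W)=0$. Then $W$ is constant in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $N\ge3$, $p=\ps$, $\Gamma(W)=\frac{W^p}{p+1}-\frac W{p-1}$, and $W$ is nonnegative and bounded;
\item[\textup{(ii)}] $N=2$, $\Gamma(W)=e^W-1$, $W$ is bounded above, and $\nabla W$ is bounded.
\end{itemize}
\end{proposition}

\begin{proof}
Up to multiplying $W$ by a constant, (i) is the theorem of Giga and Kohn \cite{GK}. For (ii) we follow their method. Let $\omega=e^{-|z|^2/4}$. Testing the equation with $\omega$ and $|z|^2\omega$ gives $\int\Gamma(W)\omega=0$ and $\int|z|^2\Gamma(W)\omega=2\int(z\cdot\nabla W)\omega$. Testing it with $(z\cdot\nabla W)\omega$ then gives
\[
\frac14\int|z|^2|\nabla W|^2\omega=\int\Bigl(\frac{|z|^2}2-2\Bigr)\Gamma(W)\omega-\int(z\cdot\nabla W)\omega=0.\qedhere
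\]
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s5}
In this section $u$ is an unbounded solution.

\subsection{Some lemmas}
\begin{lemma}\label{Tstar}
There are $T_*\in(0,T)$ and $n_1$ such that $u_t(0,t)\ne0$ and $Z_{[0,R]}[u_r(\cdot,t)]\le n_1$ for $t\in[T_*,T)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{zero} to $u_t$, which vanishes at $r=R$. It follows that $u_t(0,t)\ne0$ and $u_{rt}(R,t)\ne0$ for $t$ close to $T$. So $u_r(R,\cdot)$ is eventually strictly monotone, hence eventually nonzero. The function $v=u_r/r$ is a radial solution of $v_t=\Delta v+f'(u)v$ in dimension $N+2$, and Proposition \ref{zero} applies to it.
\end{proof}

We fix $T_*$, with $T_*\ge t_0$ in case (d).

\begin{lemma}\label{unif}
There is $n_0$ such that $Z_{[0,R]}[u(\cdot,t)-U_\beta]\le n_0$ for all $\beta>0$ and $t\in[T_*,T)$.
\end{lemma}

\begin{proof}
By Proposition \ref{zero}, it suffices to consider $v=u(\cdot,T_*)-U_\beta$. Let $\Lambda$ be the Lipschitz constant of $f$ on $[0,\max u(\cdot,T_*)]$. Choose $\delta>0$ such that every annulus in $B_R$ of width less than $\delta$ has first Dirichlet eigenvalue larger than $\Lambda$.

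Let $I$ be a nodal interval of $v$, with $v=0$ at both ends, and let $D$ be the corresponding annulus. Since $U_\beta$ is monotone, $0\le U_\beta\le\max u(\cdot,T_*)$ on $I$. If $|I|<\delta$, then
\[
\int_Du_t(\cdot,T_*)\,v\,dx\le-\int_D|\nabla v|^2dx+\Lambda\int_Dv^2dx<0.
\]
So somewhere in $I$ the sign of $u_t(\cdot,T_*)$ is opposite to that of $v$. At most $R/\delta$ nodal intervals have length $\ge\delta$. Therefore $Z_{[0,R]}[v]\le Z_{[0,R]}[u_t(\cdot,T_*)]+2R/\delta+2$.
\end{proof}

\begin{lemma}\label{above}
Assume \textup{(d)}. If $\beta$ is large, $t\in[T_*,T)$ and $u(0,t)>\beta$, then $u(\cdot,t)\ge U_\beta$ on $[0,R/2]$.
\end{lemma}

\begin{proof}
Let $u\ge2c>0$ on $B_{R/2}\times[T_*,T)$. By \eqref{col}, the radius $r_\beta$ at which $U_\beta=c$ exists for large $\beta$ and tends to $0$. Let $s\in(0,r_\beta)$ be a zero of $v=u(\cdot,T_*)-U_\beta$, and suppose that $v'(s)\le0$. Then $|U_\beta'(s)|\le|u_r(s,T_*)|\le Cs$. On $[s,r_\beta]$ we have $f(U_\beta)\le C$, and so $|U_\beta'(r)|\le Cr$ there. This gives $c\le U_\beta(s)-U_\beta(r_\beta)\le Cr_\beta^2$, which is false for large $\beta$.

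Hence $v$ has at most one zero in $[0,r_\beta]$. Since $u>U_\beta$ on $[r_\beta,R/2]\times[T_*,T)$, Proposition \ref{zero} gives $Z_{[0,r_\beta]}[u(\cdot,t)-U_\beta]\le1$. If $u(0,t)>\beta$, this difference is positive at both ends, so it does not change sign.
\end{proof}

\subsection{Bounds for rescaled solutions}
By Proposition \ref{grad}, for all large $m$,
\begin{equation}\label{G}
\tfrac12u_r^2+H(u)\le H(m)\quad\text{on }[0,R]\times[T_*,t(m)].
\end{equation}
Let $M_i\to\infty$, and rescale $(u-M_i)/\sigma_i$ with length unit $\lambda_i$ and time unit $\lambda_i^2$. For large $i$, and as long as $T_*\le t\le t(M_i)$, the resulting functions satisfy
\begin{equation}\label{w}
\partial_\tau w_i=\Delta w_i+g_i(w_i),\qquad-M_i/\sigma_i\le w_i\le0,\qquad|\nabla w_i|\le2.
\end{equation}
The $g_i$ are uniformly bounded. So wherever the $w_i$ are locally bounded, interior estimates give a subsequence which converges locally uniformly, together with its spatial gradient, to a classical solution of $w_\tau=\Delta w+g(w)$.

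The next lemma provides the lower bound. Let $V_m$ solve $V''+f(V)=0$ on $\R$ with $V(0)=m$ and $V'(0)=0$. It is even, and $yV_m'(y)<0$ for $y\ne0$.

\begin{lemma}\label{ring}
Let $m$ be large and $u(\rho_0,t(m))=m$. Put
\[
\rho(t):=\bigl(\rho_0^2-2(N-1)(t-t(m))\bigr)^{1/2}.
\]
Then $u(r,t)\ge V_m(r-\rho(t))$ for $r\in[0,R]$ and all $t\in[t(m),T)$ for which $\rho(t)$ is defined. If $N=1$, this holds for $r\in[-R,R]$.
\end{lemma}

\begin{proof}
By \eqref{G}, at $t=t(m)$,
\[
\int_{u(r,t(m))}^m\frac{d\eta}{\sqrt{2(H(m)-H(\eta))}}\le|r-\rho_0|.
\]
Equality holds with $V_m(r-\rho_0)$ in place of $u$. This proves the claim at $t=t(m)$. For $N=1$, the comparison principle on $(-R,R)$ finishes the proof.

Let $N\ge2$ and $\underline u:=V_m(r-\rho(t))$. While $\rho>0$, we have $\rho'=-(N-1)/\rho$, and so
\[
\underline u_t-\Delta\underline u-f(\underline u)=\frac{N-1}{r\rho}\,(r-\rho)V_m'(r-\rho)\le0\qquad(r>0).
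\]
Also $\underline u(R,t)\le V_m(R-\rho_0)\le k$. Finally, $\underline u_r(0,t)>0=u_r(0,t)$, so $\underline u-u$ has no maximum at $r=0$. The maximum principle gives $\underline u\le u$. This extends by continuity to the time when $\rho=0$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Suppose that there are $m_i\to\infty$ and $M_i$ such that
\[
H_0(M_i)=2H_0(m_i),\qquad s_i:=t(m_i),\qquad\Theta_i:=\frac{t(M_i)-s_i}{\lambda_i^2}\to\infty.
\]
We pass to a subsequence as in Lemma \ref{lim}, and to further subsequences without comment.

\medskip\noindent
\emph{Case 1: $N\ge2$, and for infinitely many $i$ there is $t\in[T_*,s_i+\Theta_i\lambda_i^2/2]$ such that $H_0(u(0,t))\ge H_0(M_i)/4$.}

By Lemma \ref{Tstar}, $u(0,\cdot)$ is increasing on $[T_*,T)$. So on $[s_i+\Theta_i\lambda_i^2/2,\,t(M_i)]$ the function $(u(0,\cdot)-M_i)/\sigma_i$ is increasing, with values in $[G^{-1}(1/4)-o(1),0]$. Divide this time interval into $\lfloor\sqrt{\Theta_i}\rfloor$ equal parts. Let $t_i$ be the midpoint of a part on which the oscillation is least. Then
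\[
w_i(y,\tau):=\frac{u(\lambda_i|y|,t_i+\lambda_i^2\tau)-M_i}{\sigma_i}
\]
converges to a radial solution $w$ on $\R^N\times\R$ with $w(0,\tau)\equiv\alpha\in(a,0]$.

For $h>0$, the function $v(y,\tau)=w(y,\tau+h)-w(y,\tau)$ solves a linear equation with bounded potential, and $v=v_r=0$ at the origin for all $\tau$. If $v\ne0$ at some point, then $v\ne0$ on a sphere during a short time interval. This contradicts Proposition \ref{zero}. Hence $w$ is stationary, that is, $w=\Phi_\alpha$.

In case (b), the bound $w\ge-A$ contradicts Lemma \ref{osc}(i). In the other cases, take $\alpha'\in(a,\alpha)$ and $\beta_i=M_i+\sigma_i\alpha'$, so that $\beta_i\to\infty$. In case (c), \eqref{ode} and Lemma \ref{unif} give $Z_{(0,\infty)}[\Phi_\alpha-\Phi_{\alpha'}]\le n_0$ for every $\alpha'$, contrary to Lemma \ref{osc}(iii). In case (d), \eqref{ode} and Lemma \ref{above} give $\Phi_\alpha\ge\Phi_{\alpha'}$ for every $\alpha'$, contrary to Lemma \ref{osc}(ii).

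\medskip\noindent
\emph{Case 2: $N=1$, or Case 1 does not occur.}

Fix $n>n_1+1$ and numbers $1/4\le\theta_1<\dots<\theta_n\le1/2$. Define $m_{ij}$ by $H_0(m_{ij})=\theta_jH_0(M_i)$, so that $t(m_{ij})\le s_i$. Let $\rho_{ij}(t)$ be the radius given by Lemma \ref{ring} for $m=m_{ij}$, and put $r_{ij}=\rho_{ij}(s_i)$.

Let $N\ge2$. If $\rho_{ij}$ vanishes at a time $t<T$, then $u(0,t)\ge m_{ij}$. Since Case 1 does not occur, $\rho_{ij}$ stays positive up to the time $s_i+\Theta_i\lambda_i^2/2$. Hence $r_{ij}^2\ge(N-1)\Theta_i\lambda_i^2$, and for bounded $\tau\ge0$,
\[
r_{ij}/\lambda_i\to\infty,\qquad\bigl(\rho_{ij}(s_i+\lambda_i^2\tau)-r_{ij}\bigr)/\lambda_i\to0.
\]
If $N=1$, then $\rho_{ij}$ is constant, and we regard $u$ as a function on $(-R,R)$. In both cases, set
\[
w_{ij}(y,\tau):=\frac{u(r_{ij}+\lambda_iy,\,s_i+\lambda_i^2\tau)-M_i}{\sigma_i},\qquad d_j:=\lim_{i\to\infty}\frac{R-r_{ij}}{\lambda_i}\in[0,\infty].
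\]
The coefficient $(N-1)\lambda_i/(r_{ij}+\lambda_iy)$ of the first order term tends to zero. By \eqref{w} and Lemma \ref{ring}, $w_{ij}$ converges to a function $w_j$ with
\[
\partial_\tau w_j=\partial_y^2w_j+g(w_j),\qquad\Psi_j\le w_j\le0\qquad\text{in }(-\infty,d_j)\times(0,\infty).
\]
Here $\Psi_j$ is the even solution of $\Psi''+g(\Psi)=0$ with $\Psi_j(0)=G^{-1}(\theta_j)>a$.

We first show that $A=\infty$. Otherwise $w_j$ is bounded. The averages $S^{-1}\int_1^{S+1}w_j\,d\tau$ then converge, along a sequence $S\to\infty$, to a bounded Lipschitz function $\overline w\ge\Psi_j$ on $(-\infty,0)$. Fix $b\in(a,\Psi_j(0))$. Since $g(w)\ge c(w-b)_+$ for $w\le0$, we obtain $-\overline w''\ge c(\overline w-b)_+$. Being concave and bounded on $(-\infty,0)$, the function $\overline w$ is nonincreasing. So $\overline w\ge\Psi_j(0)$, and $-\overline w''\ge c(\Psi_j(0)-b)>0$ on $(-\infty,0)$. This contradicts the boundedness of $\overline w$.

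Thus the boundary value $(k-M_i)/\sigma_i$ of $w_{ij}$ tends to $-\infty$, and the gradient bound in \eqref{w} gives $d_j=\infty$. We claim that $w_j\equiv\Psi_j$. Choose $\delta>0$ with $\Psi_j(\delta)>a$. By \eqref{gam}, $g'\ge c>0$ a.e.\ on $[\Psi_j(\delta),0]$. So $v=w_j-\Psi_j\ge0$ satisfies
\[
v_\tau-v_{yy}\ge c\chi_{[-\delta,\delta]}v.
\]
For large $K$, the first Dirichlet eigenvalue of $-\partial_y^2-c\chi_{[-\delta,\delta]}$ on $(-K,K)$ is negative. If $\phi>0$ is the corresponding eigenfunction, then $I(\tau)=\int v\phi\,dy$ satisfies $I'\ge c'I$ with $c'>0$. But $I$ is bounded, because $v\le-\Psi_j$. Hence $I\equiv0$, which proves the claim.

The $\Psi_j$ have different maxima, so none is a translate of another. Therefore $|r_{ij}-r_{ij'}|/\lambda_i\to\infty$ for $j\ne j'$. At the time $s_i+\lambda_i^2$, for large $i$, we have $u_r>0$ at $r_{ij}-\lambda_i$ and $u_r<0$ at $r_{ij}+\lambda_i$ for every $j$. Thus $u_r$ changes sign at least $n-1>n_1$ times in $(0,R)$. This contradicts Lemma \ref{Tstar}.\qed

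\section{Proof of Theorem \ref{T3}}\label{s6}
We take $f_0=f$. Let $u_\kappa$ be the solution with $u_0=\kappa\varphi$; it is nonincreasing in $r$. By comparison, $S:=\{\kappa\ge0:u_\kappa\text{ is global}\}$ is an interval or empty.

\subsection{The threshold solution blows up}
\begin{proposition}\label{open}
$S=[0,\kappa^*)$ for some $\kappa^*\in(0,\infty)$.
\end{proposition}

\begin{proof}
The energy $\mathcal E=\int(\frac12|\nabla u|^2-H(u))\,dx$ satisfies $\mathcal E'=-\|u_t\|_2^2$. For some $\delta>0$,
\[
\frac12\frac d{dt}\|u\|_2^2=-2\mathcal E+\int(uf(u)-2H(u))\,dx\ge-2\mathcal E+\delta\int H(u)\,dx+\delta\|u\|_2^{2+\delta}-C.
\]
So $u$ blows up if $\mathcal E$ becomes sufficiently negative, and hence $S$ is bounded. The same inequality shows that $\mathcal E$ and $\|u\|_2$ are bounded for a global solution $u=u_\kappa$. We can therefore take $t_n\to\infty$ with $\|u_t(t_n)\|_2\to0$. Using the inequality once more, we see that $\int H(u(t_n))\,dx$ and $\|\nabla u(t_n)\|_2$ are bounded.

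We shall find a bounded stationary supersolution $\overline u>0$ with $v:=u(\cdot,t_n)<\overline u$ on $\overline{B_R}$ for some $n$. By continuous dependence, $S$ is then open in $[0,\infty)$. Such a supersolution also shows that $0\in S$.

Put $\nu=(N-2)/2$ and
\[
J:=-r^{N-1}v',\qquad E:=r^N\bigl(\tfrac12v'^2+H(v)\bigr)+\nu r^{N-1}vv',\qquad D(u):=\nu uf(u)-NH(u).
\]
With $u_t$ evaluated at $t_n$, we have $J'=r^{N-1}(f(v)-u_t)$ and $E'=r^{N-1}(-D(v)+(rv'+\nu v)u_t)$. The Cauchy--Schwarz inequality, and Hardy's inequality if $N\ge3$, give $\eps_n\to0$ such that
\begin{equation}\label{JE}
\Bigl|J(r)-\int_0^rf(v)\xi^{N-1}d\xi\Bigr|\le\eps_nr^{N/2},\qquad
\Bigl|E(r)+\int_0^rD(v)\xi^{N-1}d\xi\Bigr|\le\eps_nr.
\end{equation}
We take $n$ so large that $\eps_n\le1$.

\medskip\noindent\emph{Case} (i). Let $p=\ps$, so that $p\nu=\nu+2$ and $(p+1)\nu=N$. Since $D'=\nu u^{p+1}L'$, the function $D$ is positive and increasing on $(0,\infty)$. Moreover, for every $\delta>0$ and large $u$,
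\begin{equation}\label{D}
D(u)\ge u^{p+1-\delta},\qquad f(u)\le u^{p+\delta}.
\end{equation}
As $E(R)\ge0$, \eqref{JE} gives $r^ND(v(r))\le NR\eps_n$. So $v\to0$ as $n\to\infty$, uniformly away from the origin. Choose $b$, $\eps>0$ and $\eps'$, in this order, such that
\[
\frac{p+1}{2p}<b<1,\qquad(p+1)\eps<\min\{b,\,2\nu(1-b),\,\nu\},\qquad\frac{(p+1)\eps}{2b}<\eps'<p\eps.
\]
We claim that
\begin{equation}\label{bar}
v(r)\le r^{-\nu+\eps}\quad\text{on }(0,R]\text{ for large }n.
\end{equation}
If not, then along a subsequence there is a largest radius $s$ at which equality holds, and $s\to0$. By \eqref{JE}, $J\ge J(s)-Cs^{N/2}$ on $[s,2s]$. Since $s^{-\nu}\ge v(s)\ge\int_s^{2s}Jr^{1-N}dr$, we obtain $J(s)\le Cs^\nu$. For $r\ge s$, \eqref{D} gives $f(v)\le Cr^{-\nu-2+\eps'}$. Hence $J(r)\le Cs^\nu+Cr^{\nu+\eps'}$. Integrating $Jr^{1-N}$ from $\rho:=s^b$ to $R$, we find
\[
\rho^\nu v(\rho)\le C(s/\rho)^\nu+C\rho^{\eps'}.
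\]
Completing the square in $E$ gives $-E(\rho)\le\frac12\nu^2\rho^{2\nu}v(\rho)^2$. Thus, by \eqref{JE},
\[
\frac{s^N}ND(v(s))\le-E(\rho)+\rho\le C\bigl(s^{2\nu(1-b)}+s^{2b\eps'}+s^b\bigr).
\]
By \eqref{D}, the left side is at least $s^{(p+1)\eps+o(1)}$. All three exponents on the right exceed $(p+1)\eps$. This contradiction proves \eqref{bar}.

Let $\theta=\nu-\eps/2$ and $\overline u=\delta_0(r^2+\eta^2)^{-\theta/2}$, where $0<\eta\le1$. Then
\[
-\Delta\overline u\ge\frac{\theta(N-2-\theta)}{r^2+\eta^2}\,\overline u.
\]
Since $\theta(p-1)<2$, \eqref{D} shows that $\overline u$ is a supersolution if $\delta_0$ is small, independently of $\eta$. By \eqref{bar} and the convergence away from the origin, $r^\theta v\to0$ uniformly. Fixing a large $n$ and then a small $\eta$, we get $v<\overline u$.

\medskip\noindent\emph{Case} (ii). Now $E=\frac12J^2+r^2H(v)$ and $D=-2H$. Fix $\theta$ with $\max\{1,4/\mu\}<\theta<2$, and let $R\le1/2$. Constants below depend only on $\mu$ and $\theta$. We claim that, for small $R$,
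\begin{equation}\label{bar2}
v(r)<\bigl(\theta\log(1/r)\bigr)^{1/\mu}\quad\text{on }(0,R].
\end{equation}
If not, let $s$ be the largest radius at which equality holds, and put $b=v(s)$. Then $b\ge(\theta\log(1/R))^{1/\mu}\to\infty$ as $R\to0$, and
\[
\sigma_b:=\sup_{u\ge b}\frac{H(u)}{f(u)}=(1+o(1))\frac{b^{1-\mu}}\mu.
\]
Since $v\ge b$ on $[0,s]$, \eqref{JE} gives $\frac12J(s)^2\le2\sigma_b(J(s)+s)+s$. So $J(s)\le4\sigma_b+C\sqrt s$. For $r\ge s$ we have $f(v)\le r^{-\theta}$, and hence $J(r)\le J(s)+Cr^{2-\theta}$. As $\log(1/s)=b^\mu/\theta$, it follows that
\[
b=\int_s^RJ\,\frac{dr}r\le(4\sigma_b+C\sqrt s)\log\frac1s+C=\Bigl(\frac4{\mu\theta}+o(1)\Bigr)b+C.
\]
This is false for small $R$, because $\mu\theta>4$. So \eqref{bar2} holds.

By \eqref{bar2} and \eqref{JE}, $J\le Cr^{2-\theta}$ on $(0,R]$. Thus $v\le CR^{2-\theta}<1/2$ for small $R$. We can take $\overline u=1-r^2$, since $-\Delta\overline u=4>e\ge f(\overline u)$.
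\end{proof}

\subsection{The blow-up is of type II}
By Proposition \ref{open}, $u:=u_{\kappa^*}$ blows up at some $T<\infty$. Suppose that the blow-up is of type I.

\begin{lemma}\label{flat}
For every $K>0$ there are arbitrarily large $m$ such that
\[
u(r,t(m))>m-\sigma(m)/2\quad\text{for }r\le K\lambda(m).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Tstar}, $M(t):=u(0,t)$ is increasing near $T$, and $t=t(M(t))$ for $t$ close to $T$. The inequality $M'\le f(M)$ gives $F(M(t))\le T-t$. With the type I bound and \eqref{lF}, this yields $\lambda(M(t))^2\asymp T-t$.

Take $t_i\uparrow T$ and $M_i=M(t_i)$, and rescale around $(0,t_i)$ as in \eqref{w}. We have
\[
\lambda(M(t_i+\lambda_i^2\tau))^2/\lambda_i^2\asymp1-\tau\qquad(\tau\le0).
\]
So $G_i(w_i(0,\tau))$ is bounded away from zero for bounded $\tau$. We obtain a radially nonincreasing limit $w$ on $\R^N\times(-\infty,0)$ with
\[
(G/g^2)(w(0,\tau))\asymp1-\tau,\qquad|\nabla w(\cdot,\tau)|^2\le2G(w(0,\tau)).
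\]
The second bound comes from \eqref{G}. With $z=y/\sqrt{1-\tau}$ and $s=-\log(1-\tau)$, define
\[
W(z,s):=(1-\tau)^{\frac1{p-1}}\Bigl(1+\frac w{p+1}\Bigr)\ \text{ in case (i)},\qquad W(z,s):=w+\log(1-\tau)\ \text{ in case (ii)}.
\]
Then $W_s=\Delta W-\frac12z\cdot\nabla W+\Gamma(W)$ for $s<0$, with $\Gamma$ as in Proposition \ref{ss}. The functions $\nabla W$ and $W(0,s)=\max W(\cdot,s)$ are bounded. In case (i), $W\ge0$ and $W(0,s)\ge c>0$. Therefore the energy
\[
\int_{\R^N}\Bigl(\frac12|\nabla W|^2-\int_0^W\Gamma\Bigr)e^{-|z|^2/4}dz
\]
is bounded. Its derivative is $-\int W_s^2e^{-|z|^2/4}dz$. Consequently $W(\cdot,s_n)$ converges locally uniformly to a steady state along some $s_n\to-\infty$. This steady state is constant by Proposition \ref{ss}.

For the corresponding times $\tau_n$ and every $K'>0$, we conclude that
\[
\sup_{|y|\le K'\sqrt{1-\tau_n}}\frac{w(0,\tau_n)-w(y,\tau_n)}{(G/g)(w(0,\tau_n))}\to0.
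\]
Put $m=M(t_i+\lambda_i^2\tau_n)$. Then $\lambda(m)/\lambda_i\le C\sqrt{1-\tau_n}$, and $\sigma(m)/\sigma_i\to(G/g)(w(0,\tau_n))$ as $i\to\infty$. The lemma follows by fixing a large $n$ and then taking $i$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $p=\ps$ in case (i) and $p=2$ in case (ii). There is $c_0>0$ such that, for large $m$,
\begin{equation}\label{low}
f\bigl(m+\sigma(m)(\zeta-1)\bigr)\ge c_0f(m)(1+\zeta)^p\qquad(\zeta\ge0).
\end{equation}
In case (i), this holds because $\sigma(m)/m\to1/(p+1)$ and $L$ is increasing and slowly varying. In case (ii), the convexity of $\log f$ gives $f(m+\sigma(m)\xi)\ge f(m)e^{\gamma(m)\xi}$, and $\gamma(m)\to1$.

Choose $K_1\ge1$ such that the first Dirichlet eigenvalue of $B_{K_1}$ is at most $c_0/2$. Choose $K_2>2/(c_0(p-1))$, and put $K=6(K_1^2+2NK_2)$. Take a large $m$ as in Lemma \ref{flat}, and write $\sigma=\sigma(m)$, $\lambda=\lambda(m)$. For $\kappa<\kappa^*$, the function
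\[
\zeta(y,\tau):=1+\frac{u_\kappa(\lambda|y|,\,t(m)+\lambda^2\tau)-m}{\sigma}
\]
is defined on $B_{R/\lambda}\times[0,\infty)$ and satisfies $\zeta_\tau-\Delta\zeta=f(u_\kappa)/f(m)\ge0$.

Let $\kappa$ be close to $\kappa^*$. By Lemma \ref{flat}, \eqref{G} and continuous dependence, $\zeta(y,0)\ge1/2$ for $|y|\le K$, and $\zeta(y,0)\ge-2|y|$ for all $y$. The boundary value of $\zeta$ does not depend on $\tau$. Comparison with a solution of the heat equation therefore gives
\[
\zeta(y,\tau)\ge\frac12-\frac3K\bigl(|y|^2+2N\tau\bigr).
\]
In particular, $\zeta\ge0$ on $B_{K_1}\times[0,K_2]$.

We finish with Kaplan's argument. Let $\phi>0$ be the first Dirichlet eigenfunction of $B_{K_1}$ with $\int\phi=1$. By \eqref{low} and Jensen's inequality, $Y=\int\zeta\phi\,dy\ge0$ satisfies
\[
Y'\ge-\frac{c_0}2Y+c_0(1+Y)^p\ge\frac{c_0}2(1+Y)^p\quad\text{on }[0,K_2].
\]
So $Y$ becomes infinite before $\tau=K_2$, although $u_\kappa$ is global. Hence the blow-up of $u_{\kappa^*}$ is of type II.
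\end{proof}

\end{document}
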